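\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sp{\mathbb{S}^1}
\newcommand\cT{\mathcal{T}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cP{\mathcal{P}}
\newcommand\cK{\mathcal{K}}
\newcommand\dist{\operatorname{dist}}
\begin{document}

\title{Optimal lower bounds for the number of nodal domains of a single distorted plane wave in non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study distorted plane waves on non-positively curved surfaces which are Euclidean near infinity and have a hyperbolic trapped set of dimension less than two. Ingremeau showed that the sum of two such waves with close directions saturates Courant's bound after a generic perturbation of the metric. We show that one wave suffices, for every direction and without perturbing the metric.

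For generic metrics we also locate the nodal domains: they have positive density where no ray carries half of the total amplitude, and are absent where one ray carries more than half. The method also answers a question of Jakobson and Naud on Eisenstein series of non-elementary Schottky groups.
\end{abstract}

\section{Introduction}
By Courant's theorem \cite{CH}, an eigenfunction of the Laplacian on a compact surface with eigenvalue $h^{-2}$ has $O(h^{-2})$ nodal domains. Stern's examples \cite{Ste} rule out a general lower bound. The order $h^{-2}$ is attained by random spherical harmonics \cite{NS}, and by deterministic waves which are locally close to Gaussian fields \cite{Bou,BW,RS}. The eigenfunctions studied here are uniformly bounded on compact sets, so no Gaussian model applies to them.

\subsubsection*{Nodal domains on surfaces of infinite area}
Let $F_h$ be a real solution of $-h^2\Delta F_h=F_h$ on a non-compact surface $X$, and let $\Omega\subset X$ be bounded and open. The number $N_{\subset\Omega}(F_h)$ of nodal domains contained in $\Omega$ is still $O(h^{-2})$. We ask when there are $c,h_0>0$ such that
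\begin{equation}\label{goal}
N_{\subset\Omega}(F_h)\geq ch^{-2}\qquad\text{for all }0<h<h_0 .
\end{equation}

\subsubsection*{Distorted plane waves}
Throughout, $(X,g)$ is a connected surface, and $X\setminus X_0$ is isometric to $\R^2\setminus B(0,R_0)$ for some relatively compact open set $X_0$. For $\omega\in\Sp$, the distorted plane wave $E_h(\cdot;\omega)$ is the solution of $-h^2\Delta E_h=E_h$ which differs from $e^{ix\cdot\omega/h}$ near infinity by an outgoing function.

\subsubsection*{Classical dynamics}
Let $K_g\subset S^*X$ be the union of the bounded orbits of the geodesic flow. As in \cite{Ing16}, we assume that
\begin{equation}\label{standing}
\text{the curvature is non-positive, $K_g\neq\emptyset$ is hyperbolic, and }\dim_{Haus}K_g<2 .
\end{equation}
We also assume that $X$ is not a M\"obius band, which is automatic if $X$ is orientable. Then $\pi_1(X)$ is free of rank at least two. We write $\mathcal G$ for the space of metrics which satisfy (\ref{standing}) and equal $g$ outside $X_0$, with the $C^\infty$ topology.

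Each $x\in X$ is reached by infinitely many geodesic rays $\beta$ with incoming direction $\omega$. The \emph{amplitude} of $\beta$ is $a_\beta(x)=J^{-1/2}$, where $J$ is the value at $x$ of the normal Jacobi field which equals $1$ in the remote past. For a superposition
\begin{equation}\label{super}
F_h=\Re\sum_{j=1}^m c_jE_h(\cdot;\omega_j),\qquad c_j\neq0,\quad \omega_j\text{ distinct},
\end{equation}
we take the rays of all $m$ families, and multiply the amplitudes in the $j$-th family by $|c_j|$. We then define the continuous function
\[
\cD(x)=\sum_\beta a_\beta(x)-2\max_\beta a_\beta(x).
\]

\subsubsection*{Main theorems}
Ingremeau \cite{Ing16} proved (\ref{goal}) for $\Re E_h(\cdot;\omega_0)+\Re E_h(\cdot;\omega_1)$, when $\omega_0\ne\omega_1$ are close and the metric has been perturbed generically. He suggested that the perturbation should be unnecessary, and left open whether one wave is enough. Our first theorem needs neither a perturbation nor a second wave.

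\begin{theorem}\label{main}
Let $(X,g)$ be any surface as above and let $\omega\in\Sp$. There is a bounded open set $\Omega$ in which $F_h=\Re E_h(\cdot;\omega)$ satisfies (\ref{goal}). The same is true of $\Re E_h(\cdot;\omega_0)+\Re E_h(\cdot;\omega_1)$ whenever $\omega_0\neq\pm\omega_1$.
\end{theorem}

The set $\Omega$ cannot be arbitrary. Our second theorem shows that, for generic metrics, the sign of $\cD$ decides which sets work.

\begin{theorem}\label{where}
Let $F_h$ be given by (\ref{super}).
\begin{itemize}
\item[(i)] For every metric in $\mathcal G$, if $\overline\Omega$ is a closed topological disc on which $\cD<0$, then $N_{\subset\Omega}(F_h)=0$ for small $h$.
\item[(ii)] Suppose that the $\omega_j$ are linearly independent over $\mathbb Q$. For all metrics in a dense $G_\delta$ subset of $\mathcal G$, (\ref{goal}) holds in every $\Omega$ which meets $\{\cD>0\}$. If a given $\Omega$ meets $\{\cD>0\}$ for the metric $g$, then (\ref{goal}) holds on an open dense subset of a neighbourhood of $g$.
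\end{itemize}
\end{theorem}

The hypothesis in (ii) is empty for one wave, and reads $\omega_0\neq\pm\omega_1$ for two. For two waves with equal coefficients, $\cD(x)>0$ as soon as the directions are close enough. So (ii) contains the theorem of \cite{Ing16} for our surfaces, with a closeness condition depending on $\Omega$. This dependence is absent from the statement in \cite{Ing16}, but it is necessary (Remark \ref{shadow}). We do not obtain the localisation (ii) for all metrics.

\subsubsection*{Idea of proof and organisation of the paper}
By \cite{Ing15}, $F_h$ is at scale $h$ an infinite sum of plane waves whose directions accumulate on a Cantor set. In \cite{Ing16}, the second distorted wave is used to cancel all these waves but three. Here we use the very small waves instead. If the nodal set has many approximate crossings, a count in the style of Burton and Keane \cite{BK} gives a region whose boundary passes near only a few of them. The flattening theorem of Algom and Orponen \cite{AO} allows us to resolve those crossings without disturbing the others, and this closes a nodal domain. This is the criterion of section \ref{criterion}.

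We apply it in section \ref{surfaces}. For an arbitrary metric the phases may satisfy integer relations. We show that in the Euclidean region these relations leave the waves free to move in pairs, and we find the required crossings far inside the shadow of $X_0$.

\section{A criterion for an infinite sum of plane waves to saturate the Courant bound}\label{criterion}
\subsection{Definitions and statement of the criterion}
Let $B$ be countably infinite, let $a_\beta>0$ be summable, and let $k_\beta\in\Sp$ satisfy $k_\beta\neq\pm k_\gamma$ for $\beta\ne\gamma$. For $\theta\in\mathbb T^B=(\R/2\pi\Z)^B$, put
\[
f_\theta(y)=\sum_{\beta\in B}a_\beta\cos(k_\beta\cdot y+\theta_\beta),\qquad y\in\R^2 .
\]
We write $e_\beta$ for the coordinate vectors of $\R^B$. The letters $c,C$ denote positive constants.

\subsubsection*{Stable nodal domains}
We say that $f$ has a \emph{stable nodal domain} if there are a point $y_0$ and a closed curve, with non-zero winding number around $y_0$, on which $f(y_0)f<0$. It has \emph{margin} $\epsilon$ if $|f|>\epsilon$ at $y_0$ and on the curve. Any continuous function within $\epsilon$ of $f$ on a disc containing the curve then has a nodal domain inside that disc. A \emph{singular zero} is a point where $f$ and $\nabla f$ vanish.

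\subsubsection*{Relations and partners}
A \emph{relation} is a finitely supported integer vector $n$ with $\sum n_\beta k_\beta=0$. By Kronecker's theorem, the closure $H$ of $\{(k_\beta\cdot y)_\beta;\ y\in\R^2\}$ in $\mathbb T^B$ is the annihilator of the relations. Translations act minimally on each coset of $H$.

We call $\beta$ \emph{free} if $n_\beta=0$ in every relation. We call $\beta'\neq\beta$ a \emph{partner} of $\beta$ if there is a sign $\varsigma$ such that $n_\beta+\varsigma n_{\beta'}=0$ in every relation. In these two cases $H$ contains $\R e_\beta$ and $\R(e_\beta+\varsigma e_{\beta'})$ respectively. Being equal or partners is an equivalence relation.

\subsubsection*{Statement of the criterion}
We use three hypotheses. The last one concerns a coset $\cC$ of $H$.
\begin{itemize}
\item[(H1)] There are $\delta\in(0,1)$, $C_0\geq1$ and a probability measure $\mu$ on $\Sp$ with support $\cT$ such that, for all $k\in\cT$ and $0<\alpha<1$:
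\begin{itemize}
\item[(a)] $\alpha^\delta/C_0\le\mu(B(k,\alpha))\le C_0\alpha^\delta$;
\item[(b)] $\sharp\{\beta;\ a_\beta\ge\alpha\}\le C_0\alpha^{-2\delta}$, and $\dist(k_\beta,\cT)\le C_0a_\beta^2$ for all $\beta$;
\item[(c)] some $\beta$ satisfies $|k_\beta-k|\le\alpha^2$ and $\alpha/C_0\le a_\beta\le C_0\alpha$.
\end{itemize}
\item[(H2)] All but finitely many $\beta$ are free or have a partner.
\item[(H3)] There are a finitely supported integer vector $\xi$ with $\R\xi\subset H$, a disc in $\R^2$, and a non-empty open subset of $\cC$, such that for each $\theta$ in this subset, some $f_{\theta+t\xi}$ has a singular zero in the disc.
\end{itemize}

\begin{theorem}\label{crit}
Under (H1), (H2) and (H3), $f_\theta$ has a stable nodal domain for every $\theta\in\cC$.
\end{theorem}

\begin{corollary}\label{polygon}
Suppose that (H1) holds, that there is no non-zero relation, and that $2\max a_\beta<\sum a_\beta$. Then every $f_\theta$ has a stable nodal domain.
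\end{corollary}

\begin{proof}
Only (H3) needs checking. Split $B$ into three classes whose total amplitudes $A_1,A_2,A_3$ are all less than $\frac12\sum a_\beta$. For this, enumerate $B$ and take the first term at which the partial sum reaches half the total, the terms before it, and the terms after it. In case of equality, move a very small term from the last of these classes to the earlier terms.

Let $V_i=\sum a_\beta k_\beta$ over the $i$-th class. After relabelling, $V_1+\lambda_2V_2+\lambda_3V_3=0$ with $|\lambda_i|\le1$. For $s\in[0,\pi]$, give the three classes the phases
\[
s,\qquad \arcsin(\lambda_2\sin s),\qquad \pi-\arcsin(\lambda_3\sin s).
\]
Then $\nabla f(0)=0$, while $f(0)$ goes from $A_1+A_2-A_3>0$ to $-A_1+A_2-A_3<0$. So some $f_\theta$ has a singular zero at $0$, with $\sin\theta_\beta\neq0$ for some $\beta$. Take $\xi=e_\beta$.

The leading Taylor term of $f_\theta$ is harmonic, of some degree $j\ge2$. Hence $0$ is the only critical point in a small closed disc, and its index is $1-j\neq0$. The critical points of $f_{\theta+t\xi}$ in this disc are $O(|t|^{1/(j-1)})$, so the critical values are $-ta_\beta\sin\theta_\beta+o(t)$. They have opposite signs at $t=\pm t_0$ for small $t_0$, and this persists when $\theta$ is perturbed. Since the index is non-zero, the Leray--Schauder continuation principle gives a connected set of critical points joining $t=-t_0$ to $t=t_0$. This set contains a singular zero.
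\end{proof}

\subsubsection*{An application to Schottky surfaces}
Let $\Gamma$ be a non-elementary Schottky group acting on the unit disc, whose limit set has dimension $\delta<1/2$. Let $\zeta\in\Sp$ lie outside the limit set, and let $P$ be the Poisson kernel. Jakobson and Naud \cite{JN} showed, for almost every $\zeta$, that the Eisenstein series
\[
F_h(z)=\sum_{\gamma\in\Gamma}P(\gamma z,\zeta)^{1/2}\cos\big(h^{-1}\log P(\gamma z,\zeta)\big)
\]
has $O(h^{-2})$ nodal domains in the convex core. They raised the question of optimality.

\begin{corollary}
For every such $\Gamma$ and $\zeta$, (\ref{goal}) holds in the interior of the convex core.
\end{corollary}

\begin{proof}
Move a given point to $0$. Then $k_\gamma=\gamma^{-1}\zeta$, and $a_\gamma^2\asymp|\gamma^{-1}\zeta-\gamma^{-1}0|\asymp e^{-d(0,\gamma0)}$. Thus (H1) follows from cocompactness on the convex hull, the regularity of the Patterson--Sullivan measure, and the orbit counting bound \cite{Sul}. A non-trivial integer combination of the phases is analytic and unbounded, so at almost every point there is no non-zero relation. The largest amplitude cannot be unique all along a closed geodesic, since that geodesic would then have a closed lift. Where it is not unique, $\cD>0$. We conclude by Corollary \ref{polygon} and the proof of Lemma \ref{count} below.
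\end{proof}

\subsection{Proof of Theorem \ref{crit}}
Fix a small $\kappa>0$. For large $R$, put
\[
\epsilon=R^{\kappa-1},\qquad \sigma=R^{2\kappa-1},\qquad L=\lceil\log R\rceil^2 .
\]
Let $\hat\mu(y)=\int e^{ik\cdot y}d\mu(k)$. We call $v_1,\dots,v_L\in\cT$ a \emph{sample} if $\cK(y)=\frac1L\sum_j\cos(v_j\cdot y)$ is within $(\log R)^{-1/4}$ of $\Re\hat\mu(y)$ for $|y|\le3R$. Given a sample, we call a function $\sum_j\Re(z_je^{iv_j\cdot y})$ \emph{admissible} if $|z_j|\le3\sigma$ for all $j$.

The next two propositions hold for $\kappa$ small enough and $R$ large enough. The first says that admissible functions can be produced by changing phases, and the second that they suffice to close a nodal domain.

\begin{proposition}\label{realise}
There are a sample and $\theta\in\cC$ with the following property. For every $t\in\R$ and every admissible $G$, some $\theta'\in\cC$ satisfies $|f_{\theta'}-f_{\theta+t\xi}-G|<\epsilon$ on $B(0,3R)$.
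\end{proposition}

\begin{proposition}\label{close}
Fix $c_0>0$. Suppose that $f=f_\theta$ satisfies $|f|+|\nabla f|\le\sigma$ at $c_0\sigma R^2$ points of $B(0,R)$ with mutual distances at least $1$. For every sample, there is an admissible $G$ such that $f+G$ has a stable nodal domain with margin $\epsilon$ in $B(0,R)$.
\end{proposition}

\begin{proof}[Proof that the two propositions imply Theorem \ref{crit}]
Take $\theta$ from Proposition \ref{realise}. By minimality and (H3), there are $cR^2$ points of $B(0,R)$, with mutual distances at least $1$, each of which is a singular zero of $f_{\theta+t\xi}$ for some $t\in[0,2\pi]$. By the pigeonhole principle, a single $f_{\theta+t\xi}$ satisfies the hypothesis of Proposition \ref{close}. Hence some $f_{\theta'}$ with $\theta'\in\cC$ has a stable nodal domain. This property is open and invariant under translations, so it holds on all of $\cC$.
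\end{proof}

\subsection{Proof of Proposition \ref{realise}}
Put
\[
\nu=\delta/10,\qquad \rho=R^{-1-\nu},\qquad \alpha=\rho^{1+\nu},\qquad \lambda=R^{\delta\nu/2},
\]
and suppose that $\kappa<\delta\nu/2$. For $v\in\cT$, let $B_v$ be the set of $\beta$ with $|k_\beta-v|\le\rho$ and $\alpha/C_0\le a_\beta\le C_0\alpha$. By (a) and (c), it has at least $2M$ elements, where $M\asymp(\rho/\alpha^2)^\delta=\rho^{-\delta-2\delta\nu}$.

\paragraph{Step 1: choosing the sample.}
Call $\beta$ \emph{bad} if $a_\beta\le C_0\alpha$, $\beta$ is not free, and $\beta$ has no partner of amplitude at most $\lambda\alpha$. By (H2), a bad index has a partner of amplitude greater than $\lambda\alpha$. Two bad indices cannot share a partner, as they would then be partners of each other. So by (b) there are at most $C(\lambda\alpha)^{-2\delta}$ bad indices. Each belongs to $B_v$ only for a set of $v$ of measure $O(\rho^\delta)$. By Markov's inequality, outside a set of $v$ of measure $O(\lambda^{-2\delta})$, $B_v$ contains $M$ indices which are not bad.

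Choose $v_1,\dots,v_L$ independently with law $\mu$. With probability tending to one they all avoid this exceptional set. With probability tending to one they also form a sample, by Hoeffding's inequality on an $R^{-1}$-net of $B(0,3R)$. Fix such a choice.

\paragraph{Step 2: producing one plane wave.}
Let $v$ be one of the $v_j$, and let $S\subset B_v$ consist of $M$ indices which are not bad. Assign to the non-free $\beta\in S$ distinct partners $\beta'$ with $a_{\beta'}\le\lambda\alpha$, and let $\varsigma_\beta$ be the corresponding signs. This is possible: when an equivalence class has several elements in $S$, permute them cyclically. Put $\varsigma_\beta=0$ if $\beta$ is free. For $z\in\mathbb C$, consider the phase change
\[
\sum_{\beta\in S}\frac{2\Im(ze^{-i\theta_\beta})}{Ma_\beta}\,(e_\beta+\varsigma_\beta e_{\beta'})\ \in H .
\]
To first order, it adds to $f_\theta$ the real part of
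\begin{equation}\label{linear}
\frac1M\sum_{\beta\in S}\big(z-\bar ze^{2i\theta_\beta}\big)e^{ik_\beta\cdot y}
+\frac1M\sum_{\beta\in S}\varsigma_\beta\frac{a_{\beta'}}{a_\beta}
\big(ze^{i(\theta_{\beta'}-\theta_\beta)}-\bar ze^{i(\theta_{\beta'}+\theta_\beta)}\big)e^{ik_{\beta'}\cdot y}.
\end{equation}
By (a) and (b), the $k_{\beta'}$ lie in $O(\rho^{-\delta})$ disjoint arcs of length at most $\rho$. Replace each $k_\beta$ by $v$, and each $k_{\beta'}$ by the centre of its arc. On $B(0,3R)$ this costs $C\lambda|z|\rho R$. What remains of (\ref{linear}) is $ze^{iv\cdot y}$, up to an error at most $|z|e_v(\theta)$, where
\[
e_v(\theta)=\frac1M\Big|\sum_{\beta\in S}e^{2i\theta_\beta}\Big|
+\frac1M\sum_{\pm}\sum_{\text{arcs }I}\Big|\sum_{k_{\beta'}\in I}\varsigma_\beta\frac{a_{\beta'}}{a_\beta}e^{i(\theta_{\beta'}\pm\theta_\beta)}\Big| .
\]
A non-zero sum of two unit vectors determines the pair. So, within each inner sum, a frequency $2k_\beta$ or $k_{\beta'}\pm k_\beta$ occurs at most twice. Characters with different frequencies are orthogonal on $\cC$. By the Cauchy--Schwarz inequality, the mean of $e_v$ on $\cC$ is therefore at most $C\lambda(\rho^{-\delta}/M)^{1/2}\le C\lambda\rho^{\delta\nu}$.

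\paragraph{Step 3: conclusion.}
Choose $\theta\in\cC$ at which $\sum_je_{v_j}$ is at most its mean. This sum involves only indices of amplitude at most $\lambda\alpha=o(1)$, so it has the same value at every $\theta+t\xi$. Add the $L$ phase changes associated with $z_1,\dots,z_L$. Each coordinate is changed at most $2L$ times, so the second-order Taylor remainder is at most $CL^2\lambda\sigma^2/(M\alpha)$. Since $M\alpha\ge cR^{8\nu-1}$, the total error is at most
\[
CL^2\lambda\sigma\Big(\rho R+\rho^{\delta\nu}+\frac{\sigma}{M\alpha}\Big)\le CL^2\sigma R^{-\delta\nu/2}=o(\epsilon).
\]
This proves the proposition. \qed

\subsection{Proof of Proposition \ref{close}}
We need two properties of $\mu$. The first comes from \cite[Theorem 1.1]{AO}. That theorem applies to any Ahlfors regular measure $\mu'$ of positive dimension on the graph of a $C^2$ function with positive second derivative. It states that for each $\eta>0$ there is $q$ with $\int_{B(0,R)}|\widehat{\mu'}|^q\le CR^\eta$ for $R\ge1$. Cut $\cT$ into finitely many open and closed pieces lying in short arcs, and apply the theorem to each piece. As $\hat\mu$ is Lipschitz, we obtain, for each fixed $b>0$:
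\begin{equation}\label{flat}
\{|y|\le3R;\ |\hat\mu(y)|\ge b\}\quad\text{is covered by $O(R^{\kappa/2})$ unit discs.}
\end{equation}
The second property is
\begin{equation}\label{cramer}
|\hat\mu(y)|\le1-c\qquad\text{for }|y|\ge1/4 .
\end{equation}
Indeed, by (a) there are disjoint arcs $I$ of radius $c/|y|$ centred in $\cT$, of total mass at least $c$, on which $|k^\perp\cdot y|\ge c|y|$. By (a) again, each $I$ has two subsets of mass at least $c\mu(I)$ between which $k\cdot y$ differs by an amount in $[c,1]$. Hence $|\int_Ie^{ik\cdot y}d\mu|\le(1-c)\mu(I)$.

We also need a description of the approximate singular zeros, which may be degenerate.

\begin{lemma}\label{local}
There is $N\geq1$ such that each $f=f_\theta$ admits a set $\cP\subset\R^2$ with the following properties. All constants are independent of $\theta$.
\begin{itemize}
\item[(i)] Each unit disc contains at most $C$ points of $\cP$.
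\item[(ii)] If $|f(y)|+|\nabla f(y)|\le\eta\le c$, then some $p\in\cP$ satisfies $|y-p|\le C\eta^{1/N}$ and $|f(y)-f(p)|\le C\eta^{1+1/N}$.
\item[(iii)] Let $p\in\cP$ and $\varrho\le c$. On $\overline{B}(p,\varrho)$ we can write $f=wu$, with $c\le w\le1$ and $|\nabla w|\le1$, so that four paths in this disc leave $p$ along which, in cyclic order, $u$ strictly increases, decreases, increases and decreases. At their ends, $|u-u(p)|\ge c\varrho^{N+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y_0\in\Z^2$, let $w=J_0(|y-y_0|)$, where $J_0$ is the Bessel function. It is positive on $\overline B(y_0,2)$, and $u=f/w$ solves $\operatorname{div}(w^2\nabla u)=0$ there. By the similarity principle \cite{Vek}, $\partial u=e^s\Phi$, with $|s|\le C$ and $\Phi$ holomorphic. The $f_\theta$ form a compact translation-invariant family, and none is a multiple of $w$, since their mean square is positive. Hence $|\Phi|\le C$ and $\sup_{B(y_0,1/2)}|\Phi|\ge c$. By Jensen's formula, $\Phi$ has at most $N$ zeros $p_i$ in $B(y_0,3/2)$. Dividing by them and using Harnack's inequality gives
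\begin{equation}\label{roots}
|\nabla u(y)|\asymp\prod_i|y-p_i|\qquad\text{on }B(y_0,1).
\end{equation}
Let $\cP$ collect the $p_i$ lying in $B(y_0,0.9)$, for all $y_0$. Then (i) holds.

For (ii), take $y_0$ nearest to $y$, and let $p$ be the nearest $p_i$. Then $|y-p|\le C\eta^{1/N}$. For $y'\in[y,p]$ we have $|y'-p_i|\le2|y-p_i|$ for all $i$, so $|\nabla u|\le C\eta$ on this segment. This gives (ii).

At a critical point of $u$, the leading non-constant Taylor term is harmonic of degree at least two. For (iii), leave $p$ by very short segments in four consecutive sectors of this term, and then follow $\pm\nabla u$. Whenever a gradient line converges to another critical point, leave it in the same way. Each path reaches $\partial B(p,\varrho)$. It follows the gradient for a length at least $\varrho/2$ at distance at least $\varrho/(4N)$ from all the $p_i$, so (\ref{roots}) gives the last assertion.
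\end{proof}

From now on, suppose that $\kappa\le1/(4N+8)$, and let $\cP_R=\cP\cap B(0,R+1)$.

\paragraph{Step 1: a random perturbation.}
Let
\[
G_1(y)=\frac{\sigma}{\sqrt L}\sum_j\big(X_j\cos(v_j\cdot y)+Y_j\sin(v_j\cdot y)\big),\qquad F=f+G_1,
\]
where the $X_j,Y_j$ are independent standard Gaussians. The covariance of $G_1$ is $\sigma^2\cK$. Outside an event of probability $O(R^{-10})$, its complex coefficients have modulus at most $2\sigma$, so that $\|G_1\|_{C^1}\le CL\sigma$. We discard this event, which is negligible in all the expectations below.

Let $\Lambda=\sum_{p\in\cP_R}\mathbb P(|F(p)|\le\epsilon)$. By the hypothesis and Lemma \ref{local}(ii), at least $c\sigma R^2$ points of $\cP_R$ satisfy $|f(p)|\le2\sigma$. Therefore
\begin{equation}\label{Lambda}
\Lambda\ge c\epsilon R^2=cR^{1+\kappa}.
\end{equation}
For fixed $A\ge1$, the density of $F(p)$ is almost constant on $[-A\epsilon,A\epsilon]$ if $|f(p)|\le\sigma\log R$, and is negligible there otherwise. Thus
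\begin{equation}\label{one}
\sum_{p\in\cP_R}\mathbb P(|F(p)|\le A\epsilon)\le3A\Lambda .
\end{equation}
By (\ref{cramer}), if $p,p'\in\cP_R$ and $|p-p'|\ge1/4$, then
\begin{equation}\label{two}
\mathbb P\big(|F(p')|\le A\epsilon\ \big|\ F(p)\big)\le CA\epsilon/\sigma=CAR^{-\kappa}.
\end{equation}

\paragraph{Step 2: many bounded components at a small level.}
Let $\ell\in(2\epsilon,3\epsilon)$ be a regular value of $\pm F$. Call a component of $\{|F|>\ell\}$ \emph{large} if $|F|>\sigma$ somewhere on it.

A unit disc meets at most $C$ large components. Indeed, none is contained in the disc, by the maximum principle for $F/w$ with $w$ centred on that disc. Moreover, $F\pm\ell$ have boundedly many zeros on the boundary circle. This follows from Hurwitz's theorem and compactness, because no $f_\theta$ vanishes identically on a unit circle.

Choose a fixed proportion of the points $p\in\cP_R$ with $|F(p)|\le\epsilon$, with mutual distances at least $1$. At each of them apply Lemma \ref{local}(iii) with $\varrho=\sigma^{1/(2N+2)}$. On $\overline B(p,\varrho)$,
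\[
\big|F-w\,(u-u(p))\big|\le\epsilon+CL\sigma\varrho\le2\epsilon .
\]
So the two ascending paths avoid $\{F<-\ell\}$ and end in large positive components. The symmetric statement holds for the descending paths.

Let $U^+$ be the union of the large positive components meeting $B(0,R+2)$ and of the ascending paths, without their starting points. Define $U^-$ similarly. These two sets are disjoint. Treat the chosen points one at a time. By the Jordan curve theorem, it is impossible that the two ascending paths at $p$ are joined in $U^+$ while the two descending paths are joined in $U^-$. So adding $p$ to one of the two sets lowers their total number of path components by one, and keeps them disjoint.

It follows that at least as many large components meet $B(0,R+2)$ as there are chosen points. All but $O(R)$ of them lie in $B(0,R-1)$. By (\ref{Lambda}), the expected number of large components contained in $B(0,R-1)$ is at least $c_1\Lambda$, for some $c_1>0$.

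\paragraph{Step 3: choosing a component.}
For such a component $D$, let
\[
\cP(D)=\{p\in\cP;\ \dist(p,D)<1,\ |F(p)|\le4\epsilon\}.
\]
Each $p$ belongs to at most $C$ of these sets, so (\ref{one}) gives $\mathbb E\sum_D\sharp\cP(D)\le C\Lambda$. Fix $m\geq1$, independent of $R$, such that the expected number of $D$ with $\sharp\cP(D)>m$ is at most $c_1\Lambda/2$.

Call $p\in\cP_R$ \emph{spoiled} if $|F(p)|\le4\epsilon$ and some $p'\in\cP_R$ satisfies
\[
|F(p')|\le(8m+4)\epsilon,\qquad |p'-p|\ge\tfrac14,\qquad |\hat\mu(p'-p)|\ge\tfrac1{20m}.
\]
By (\ref{flat}), (\ref{one}) and (\ref{two}), the expected number of spoiled points is $O(\Lambda R^{-\kappa/2})$. We can therefore fix $G_1$ and a large component $D\subset B(0,R-1)$ such that $\cP(D)$ has at most $m$ points, none of them spoiled. We may assume that $F>\ell$ on $D$.

\paragraph{Step 4: closing the component.}
Put
\[
G_2(y)=-8\epsilon\sum_{p\in\cP(D)}\cK(y-p).
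\]
Then $|G_2|\le8m\epsilon$, and $G_1+G_2$ is admissible. Pick $y_0\in D$ with $F(y_0)>\sigma$, so that $(F+G_2)(y_0)>\epsilon$.

Move each point of the outer boundary of $D$ along $-\nabla F$ for a time $1/\sigma$. Stop it earlier if it reaches a fixed regular level between $-(8m+3)\epsilon$ and $-(8m+2)\epsilon$. By the Cauchy--Schwarz inequality, points move by $O(\sqrt{\epsilon/\sigma})=o(1)$. The deformation takes place in $\{F\le\ell\}$, so the resulting closed curve winds around $y_0$. It remains to show that $F+G_2<-\epsilon$ at each point $y$ of this curve.

This is clear if the trajectory ending at $y$ was stopped. Otherwise, the trajectory contains a point where $|\nabla F|^2\le C\epsilon\sigma$, and at this point $|f|+|\nabla f|\le CL\sigma$. Since $(L\sigma)^{1+1/N}=o(\epsilon)$, Lemma \ref{local}(ii) gives $p'\in\cP_R$ with
\[
|p'-y|=o(1),\qquad F(y)-\epsilon\le F(p')\le4\epsilon .
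\]
Let $p\in\cP(D)$. If $|p-p'|<1/4$, then $\cK(y-p)\ge7/8$. If not, then $|\cK(y-p)|\le1/(16m)$, because $p$ is not spoiled. In particular $G_2(y)\le\epsilon/2$, which suffices if $F(y)\le-2\epsilon$. If $F(y)>-2\epsilon$, then $p'$ itself belongs to $\cP(D)$, and
\[
(F+G_2)(y)\le3\epsilon-7\epsilon+\epsilon/2<-\epsilon .
\]
This proves the proposition. \qed

\section{Proof of Theorems \ref{main} and \ref{where}}\label{surfaces}
\subsection{The results of \cite{Ing15}, and two consequences}
Let $\gamma_\eta$ be the geodesic equal to $t\omega+\eta\omega^\perp$ for $t\ll0$. The map $(t,\eta)\mapsto\gamma_\eta(t)$ pulls the metric back to $dt^2+J^2d\eta^2$, with $J\ge1$ and $J'=\partial_tJ\ge0$. It is therefore the universal covering of $X$. Over a simply connected open set, each sheet $\beta$ defines smooth functions $\varphi_\beta=t$ and $a_\beta=J^{-1/2}$. The unit vectors $k_\beta(x)=\nabla\varphi_\beta(x)$ are pairwise distinct. We refer to the sheets as \emph{waves}.

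The main result of \cite{Ing15} (see also \cite[\S3.1]{Ing16}) gives, under (\ref{standing}) and on compact subsets,
\begin{equation}\label{expansion}
E_h=\sum_\beta a_\beta e^{i\varphi_\beta/h}+r_h,\qquad
\sum_\beta\sup a_\beta<\infty,\qquad \sup\big(|r_h|+h|\nabla r_h|\big)\underset{h\to0}{\longrightarrow}0 .
\end{equation}
Here we have grouped the terms of \cite{Ing15} belonging to the same ray and kept their principal symbols, which equal $J^{-1/2}$ by the transport equation. By structural stability, the series converges locally uniformly in the metric. This last fact, also used in \cite{Ing16}, is not needed for Theorem \ref{main}.

Hyperbolicity excludes a trapped geodesic along which the curvature vanishes. By compactness, there is $T$ such that the curvature has integral at most $-c$ along every geodesic segment of length $T$ in $X_0$. Hence
\begin{equation}\label{riccati}
J'/J\ge c\quad\text{in $\overline{X_0}$, once the ray has spent a time $T$ there.}
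\end{equation}

\begin{lemma}\label{geometry}
At every $x\in X$, the amplitudes and directions of (\ref{super}) satisfy (H1).
\end{lemma}

\begin{proof}
Enlarge $X_0$ so that it contains $x$. Let $\cT$ be the set of unit vectors at $x$ whose backward geodesic is bounded. It does not depend on $\omega$, so it is enough to treat one family of rays. For $k\notin\cT$, let $\tau$ be the time at which the backward geodesic leaves $X_0$, and let $j$ be the Jacobi field along it with $j(0)=0$ and $j'(0)=1$.

The non-abelian free group $\pi_1(X)$ acts cocompactly on the convex lift of $\overline{X_0}$. So $K_g$ is a transitive, locally maximal hyperbolic set which is not a single orbit. Since the curvature is non-positive, the unit circle at $x$ is transverse to its weak unstable manifolds. We use two classical consequences of bounded distortion and of the Lipschitz regularity of holonomies for such sets in dimension three (\cite[Chapter 4]{PT}, \cite[Chapters 4 and 5]{Fal}). First, $\cT$ carries a measure satisfying (a), with $\delta=(\dim K_g-1)/2\in(0,1/2)$. Second, $\dist(k,\cT)\asymp1/j(\tau)$.

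Let $\phi(k)$ be the incoming direction of the geodesic through $k$. Then $|\phi'(k)|=j'(\tau)$, and $j'(\tau)\asymp j(\tau)$ as in (\ref{riccati}). The $k_\beta$ are the solutions of $\phi(k)=\omega$, and the Wronskian of $j$ and $J$ is constant. Therefore
\[
|\phi'(k)|\asymp\dist(k,\cT)^{-1},\qquad a_\beta^2=|\phi'(k_\beta)|^{-1}\asymp\dist(k_\beta,\cT).
\]
The $k_\beta$ at distance about $s$ from $\cT$ are thus $cs$-separated, so there are $O(s^{-\delta})$ of them. This gives (b). Since $\delta<1$, each arc $B(k,\alpha^2)$ with $k\in\cT$ contains an interval of length $c\alpha^2$ which lies in a gap of $\cT$ and has an endpoint in $\cT$. On the part of this interval at distance at least $c'\alpha^2$ from $\cT$, $\phi$ makes a full turn if $c'$ is small. This gives (c).
\end{proof}

Write $f_{x,\theta}$ for the function $f_\theta$ built from the $a_\beta(x)$ and $k_\beta(x)$ in an orthonormal frame.

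\begin{lemma}\label{count}
Suppose that $f_{x,\theta}$ has a stable nodal domain for every $\theta\in\mathbb T^B$. Then (\ref{goal}) holds in every neighbourhood of $x$, for $g$ and for all nearby metrics.
\end{lemma}

\begin{proof}
By compactness of $\mathbb T^B$, these domains can be taken in a fixed disc $B(0,R)$ and with a fixed margin. By (\ref{expansion}), if $x'$ is close to $x$ and $h$ is small, then $F_h(\exp_{x'}(hy))$ is within this margin of some $f_{x,\theta}(y)$ on $B(0,R)$. So every ball $B(x',Rh)$ with $x'$ close to $x$ contains a nodal domain, and we can find $ch^{-2}$ disjoint such balls.
\end{proof}

\subsection{From Theorem \ref{crit} to Theorem \ref{where}}
For (i), one wave $\beta_0$ has the largest amplitude on the whole disc. Let $V=\nabla\varphi_{\beta_0}$. By (\ref{expansion}),
\[
|F_h-ih\,V\!\cdot\!\nabla F_h|\ge a_{\beta_0}-\sum_{\beta\neq\beta_0}a_\beta-o(1)>0 .
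\]
So the nodal lines are smooth and transverse to $V$. A nodal domain in $\Omega$ would give a closed nodal line. This contradicts the Poincar\'e--Hopf theorem, since $V$ does not vanish on the disc.

\subsubsection*{Perturbation of the metric}
We turn to (ii). The space $\mathcal G$ is a Baire space, and the waves are labelled by homotopy classes, independently of the metric. Fix a small disc $U$ and a non-zero finitely supported integer vector $n$. The condition that $\sum n_\beta k_\beta$ does not vanish identically on $U$ is open. We claim that it is dense.

First, we may make the curvature negative on $X_0$. Take a defining function $\rho>0$ of $X_0$ whose critical points all lie where the curvature is negative, and let $u=e^{-A/\rho}$, extended by zero. For large $A$, $\Delta u>0$ on $X_0$ away from a small neighbourhood of these points. So $e^{2su}g$ has negative curvature on $X_0$ for small $s>0$.

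Suppose that $\sum n_\beta k_\beta$ still vanishes on $U$. As the $\omega_j$ are independent, some ray $\beta$ with $n_\beta\neq0$ meets $X_0$; shrinking $U$, we have $\Delta\varphi_\beta>0$ there. For generic $x\in U$, no other ray $\gamma$ ending at $x$ lies on the same complete geodesic as $\beta$. Otherwise, sliding $x$ along that geodesic would give $k_\gamma=-k_\beta$ on an open set, whereas $\Delta\varphi_\gamma\ge0$.

We can thus choose $u\in C_c^\infty(X_0)$ supported near a point of the ray $\beta$ and away from the other rays in the support of $n$, such that the integral of $u$ along $\beta$ has non-zero gradient in $x$. This integral is the derivative at $s=0$ of $\varphi_\beta(x)$ for the metric $e^{2su}g$. So the relation fails at $x$ for small $s\neq0$, which proves the claim.

Intersect over all $n$ and over a countable base of discs. For the resulting metrics, there is no non-zero relation at a dense set of points. Lemma \ref{geometry}, Corollary \ref{polygon} and Lemma \ref{count} now give both assertions of (ii). \qed

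\subsection{From Theorem \ref{crit} to Theorem \ref{main}}
We first treat a single wave. Choose Euclidean coordinates $(r,p)$ in which $\omega=(1,0)$ and the removed disc lies in $\{r<-1,\ |p|<R_0\}$. In the half-plane $r>-1$, all rays move to the right. Let $s_\beta(r,p)$ be the slope of $k_\beta$, and let $\sigma_\beta(q)=s_\beta(0,q)$. Then
\[
\sigma_\beta'=\frac{J'}{J}\sqrt{1+\sigma_\beta^2}\ \ge0,\qquad \pm\sigma_\beta(q)\ge0\ \text{ for }\pm q\ge R_0,
\]
and the graphs of the $\sigma_\beta$ are disjoint. The ray through $(r,p)$ comes from $(0,q)$, where
\begin{equation}\label{ray}
p=q+r\sigma_\beta(q),\qquad a_\beta(r,p)=a_\beta(0,q)\big(1+r\sigma'_\beta(q)\big)^{-1/2}.
\end{equation}
We work in the strip $r\ge1$, $|p|\le R_0+1$, where also $|q|\le R_0+1$. By (\ref{expansion}) and (\ref{riccati}), in this strip,
\begin{equation}\label{far}
\begin{gathered}
a_\beta\ge c_\beta r^{-1/2}\ \text{ for every }\beta,\\
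\sigma_\beta'(q)\ge c\ \text{ and }\ a_\beta\le C_\beta r^{-1/2}\ \text{ for all but finitely many }\beta,\quad\text{with }\textstyle\sum C_\beta<\infty .
\end{gathered}
\end{equation}

\subsubsection*{Relations in the Euclidean region}
The next lemma is a version of the converse of Abel's theorem for webs of lines, which goes back to Lie and Darboux (see \cite{BB}). The \emph{degree} of an algebraic function is the total degree of its irreducible equation.

\begin{lemma}\label{abel}
At every point of a dense $G_\delta$ subset of $\{r>0\}$, each wave $\beta$ satisfies one of the following, with $q$ as in (\ref{ray}):
\begin{itemize}
\item $\beta$ is free;
\item $\sigma_\beta$ is constant near $q$;
\item $\sigma_\beta$ is algebraic of some degree $d\ge2$ near $q$, and $\beta$ has at least $d-1$ partners.
\end{itemize}
\end{lemma}

\begin{proof}
Remove the boundaries of the countably many closed sets $\{\sum n_\gamma k_\gamma=0\}$ and $\{\partial_ps_\gamma=0\}$. Up to scalars, countably many irreducible polynomials $Q$ vanish on an arc of the graph of some $\sigma_\gamma$. For each of them, remove the finitely many lines $r=\mathrm{const}$ on which $Q(p-rs,s)$ has degree less than $\deg Q$ in $s$.

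Let $n$ be a relation at a remaining point. It holds on a neighbourhood. Let $S$ be the set of $\gamma$ for which
\[
\rho_\gamma:=n_\gamma\partial_p^2\varphi_\gamma=n_\gamma(1+s_\gamma^2)^{-3/2}\partial_ps_\gamma
\]
is non-zero at the point. The other $\rho_\gamma$ vanish nearby. Put $m_j=\sum_{\gamma\in S}\rho_\gamma s_\gamma^j$. The relation gives $m_0=0$. Since $\partial_rs_\gamma+s_\gamma\partial_ps_\gamma=0$, we have $\partial_rm_j+\partial_pm_{j+1}=0$. Hence $\partial_p^jm_j=0$, and for fixed $r$ every $m_j$ is a polynomial in $p$.

The Hankel matrix $(m_{i+j})_{0\le i,j<\sharp S}$ is invertible, because the $s_\gamma$ are distinct and the $\rho_\gamma$ are non-zero. The coefficients $\pi_i$ of $\Pi(Z)=\prod_{\gamma\in S}(Z-s_\gamma)$ satisfy $\sum_i\pi_im_{i+j}=0$, so they are rational in $p$. By Lagrange interpolation, $\rho_\gamma=\mathcal R(p,s_\gamma)$ for a single rational function $\mathcal R$.

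Suppose that $\beta\in S$; this is the case for some $n$ unless one of the first two alternatives holds. Then $s_\beta(r,\cdot)$ is algebraic, and so is $\sigma_\beta$, by (\ref{ray}). If $\sigma_\beta$ has degree $d$, then $s_\beta(r,\cdot)$ has exactly $d$ conjugates over $\mathbb C(p)$. They are roots of $\Pi$, so each of them is some $s_\gamma$ with $\gamma\in S$. An analytic continuation taking $s_\beta$ to $s_\gamma$ takes $\rho_\beta$ to $\rho_\gamma$, and $\sqrt{1+s_\beta^2}$ to $\pm\sqrt{1+s_\gamma^2}$. Therefore $n_\gamma=\pm n_\beta$.

The continuation, and hence $\gamma$ and the sign, can be chosen independently of $n$. The same argument applies to every relation involving $\beta$ or $\gamma$. So the $d-1$ other conjugates are partners of $\beta$. Finally, if $d=1$, then $s_\beta(r,\cdot)$ is affine and non-constant, so $\sqrt{1+s_\beta^2}$ is not rational. This contradicts $\rho_\beta=\mathcal R(p,s_\beta)$.
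\end{proof}

We call the points given by Lemma \ref{abel} \emph{typical}. By (\ref{far}), (H2) holds at every typical point of the strip. To obtain (H3), we need a wave of large amplitude whose phase is almost free.

\subsubsection*{The wave at the edge of the shadow}
\begin{lemma}\label{piecewise}
Let $\sigma$ be a smooth real function on an open interval. Suppose that the subintervals on which $\sigma$ is algebraic of degree at most $d$ have dense union. If $\sigma$ vanishes on a subinterval, then $\sigma\equiv0$.
\end{lemma}

\begin{proof}
Let $I_q$ be the ideal of real polynomials $Q$ such that $Q(\cdot,\sigma(\cdot))$ vanishes to infinite order at $q$. It is prime, and contains no non-zero polynomial in the first variable alone. Taking limits of normalised polynomials shows that it has a non-zero element of degree at most $d$. So $I_q$ is generated by an irreducible polynomial $Q_q$, whose degree is bounded and, by the same limiting argument, lower semicontinuous.

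Let $O$ be the open set where this degree takes its maximum $e$. For $q\in O$, the elements of $I_q$ of degree at most $e$ form a line. Locally this line is the kernel of a finite matrix of constant rank which depends smoothly on $q$. So $Q_q$ may be chosen smoothly. Differentiating the vanishing conditions gives $\partial_qQ_q\in I_q$, and hence $I_q$ is constant on each component of $O$. At an endpoint of a component, $I_q$ contains the same irreducible polynomial, so this endpoint lies in $O$. Thus $I_q$ is constant on the whole interval, and the lemma follows.
\end{proof}

Denote by $+$ and $-$ the waves which coincide with the incident plane wave for $p\ge R_0$ and $p\le-R_0$ respectively. They are distinct. Otherwise $\sigma_+\equiv0$ by monotonicity, so $J\equiv1$ for every impact parameter, and $X$ would be flat. Hence $\sigma_+$ vanishes exactly on some $[q_+,\infty)$, with $-R_0<q_+\le R_0$. Moreover $a_+(r,q_+)=1$, because $\sigma_+'(q_+)=0$. Fix an enumeration of the waves.

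\begin{lemma}\label{edge}
For each $j\geq1$ there is a typical point $x_j=(r,p)$ of the strip, with $r\ge j$, at which
\begin{equation}\label{balance}
\Big|a_+^2-\sum_{\beta\neq+}a_\beta^2\Big|\le r^{-2},
\end{equation}
and at which the wave $+$ is free or has a partner of index at least $j$.
\end{lemma}

\begin{proof}
Let $\beta\neq+$, so that $\sigma_\beta(q_+)\neq0$. Along the line $p=q_+$, the solution $q(r)$ of (\ref{ray}) is monotone and bounded, and $r|\sigma_\beta(q)|=|q-q_+|\ge c_\beta$ for $r\geq1$. Since $|q'|=|\sigma_\beta|/(1+r\sigma_\beta')$, we get
\begin{equation}\label{integral}
\int_1^\infty a_\beta(r,q_+)^2\,\frac{dr}{r}\le C\int_1^\infty|q'(r)|\,dr<\infty .
\end{equation}
Together with (\ref{far}), this gives $r_0>j$ such that $\sum_{\beta\neq+}a_\beta^2<a_+^2$ at $(r_0,q_+)$.

By Lemma \ref{piecewise}, there are intervals to the left of $q_+$, and arbitrarily close to it, on which $\sigma_+$ is nowhere algebraic of degree at most $j$. Follow a ray of the wave $+$ issued from such an interval. It passes close to $(r_0,q_+)$, and it has negative slope. So it later reaches $p=-R_0$, where $a_-=1\ge a_+$. In between, there is a point where $a_+^2=\sum_{\beta\ne+}a_\beta^2$. Take a typical point close enough to it and apply Lemma \ref{abel}.
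\end{proof}

\begin{remark}\label{shadow}
Suppose that the curvature is negative on $X_0$, and add a second wave with direction $\omega_1\neq\omega$ close to $\omega$. Except for its incident ray, all the rays reaching $(r,0)$ come from $X_0$. For each of them, either $\sigma_\beta(0)\neq0$ and the proof of (\ref{integral}) applies, or $\sigma_\beta(0)=0<\sigma'_\beta(0)$. Hence $\liminf_{r\to\infty}\cD(r,0)=-1$. By Theorem \ref{where}(i), some open set contains no nodal domain for small $h$, however close the two directions are. This persists under small perturbations of the metric.
\end{remark}

\subsubsection*{Singular zeros in the shadow}
\begin{lemma}\label{singular}
For large $j$, (H3) holds at $x_j$ for every coset of $H$.
\end{lemma}

\begin{proof}
Take $\xi=e_+$, or $\xi=e_++\varsigma e_{\beta'}$ with $\beta'$ the partner given by Lemma \ref{edge}. Let $\theta^j$ be any sequence of phases. It suffices to check (H3) in a neighbourhood of $\theta^j$ along a subsequence. We pass to subsequences freely, and omit the index $j$.

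\emph{Step 1: a limit as $j\to\infty$.} Choose the frame at $x_j$ so that $k_+=(1,0)$, and let $\alpha_\beta$ be the angle of $k_\beta$. By (\ref{ray}), the $r\alpha_\beta$ are uniformly bounded. We may assume that they converge to numbers $\lambda_\beta$. These are pairwise distinct, because the starting point of the ray $\beta$ tends to a zero of $\sigma_\beta$, and no two $\sigma_\beta$ have a common zero. In particular $\lambda_\beta\neq0$ for $\beta\neq+$.

Let $b\ge b'$ be the two largest amplitudes with $\beta\neq+$. By (\ref{far}) and (\ref{balance}), $b'\ge cr^{-1/2}$ and $a_+\asymp b$. We may assume that their indices are fixed. The remaining ratios $a_\beta/b'$ are dominated by a fixed summable sequence, and $a_{\beta'}=o(b')$. Put
\[
G(y)=\sum_{\beta\neq+}a_\beta e^{i(k_\beta\cdot y+\theta_\beta)},\qquad y=(y_1,y_2)=(r^2v,rz).
\]
By dominated convergence, we may assume that, locally uniformly in $(v,z)$ and with all derivatives,
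\[
\frac{e^{-iy_1}G}{b}\longrightarrow\Gamma=\sum_{\beta\ne+}\Gamma_\beta\, e^{i(\lambda_\beta z-\lambda_\beta^2v/2)},\qquad
\frac{|G|^2-a_+^2}{bb'}\longrightarrow Z .
\]
Both limits are analytic, and $\partial_z\Gamma\not\equiv0$. By (\ref{balance}), $Z$ is an absolutely convergent sum over pairs $\beta\neq\gamma$. Its frequencies $\big((\lambda_\gamma^2-\lambda_\beta^2)/2,\ \lambda_\beta-\lambda_\gamma\big)$ are pairwise distinct, and one coefficient has modulus $1$. So $Z\not\equiv0$, and $Z$ has mean zero on each line $v=\mathrm{const}$. Therefore $Z$ changes sign across some analytic arc $z=z(v)$.

\emph{Step 2: $\Gamma$ and $\partial_z\Gamma$ are non-zero at some point of this arc.} If $b'/b\to0$, then $\Gamma$ is a single exponential and this is clear. Otherwise $Z=c(|\Gamma|^2-a^2)$ with $a,c>0$, so $\Gamma\ne0$ on the arc. Suppose that $\partial_z\Gamma$ vanishes along the arc. Then so does $\partial_zZ$, hence also $\partial_vZ$, and also $\partial_z^2Z$ because $Z$ changes sign. As $\partial_v\Gamma=\frac i2\partial_z^2\Gamma$, the last two conditions say that $\bar\Gamma\partial_z^2\Gamma=0$. So $\partial_z\Gamma$ is an analytic solution of the Schr\"odinger equation with zero Cauchy data on a non-characteristic arc. It vanishes identically, a contradiction.

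\emph{Step 3: solving for a singular zero.} Let $(v_0,z_0)$ be such a point. Choose $z_\pm$ close to $z_0$ with $\pm Z(v_0,z_\pm)>0$. Consider the box in which
\begin{itemize}
\item $z$ lies between $z_-$ and $z_+$;
\item $y_1=r^2v_0+O(1)$ runs over an interval of length $\pi$, at whose ends $e^{iy_1}\partial_z\Gamma(v_0,z_0)$ is real;
\item $\tau\in[-\tau_0,\tau_0]$, where $\tau_0$ is small and fixed.
\end{itemize}
On this box, define $t$ by $y_1+\theta_++t=\pi+\arg G(y)+\tau b'/a_+$, and write $f=f_{\theta+t\xi}$. Derivatives of $f$ are taken at fixed $t$. Since $br^{-2}$ and $a_{\beta'}$ are $o(b')$,
\[
f-i\partial_1f=a_+e^{i(y_1+\theta_++t)}+G+o(b').
\]
Consequently
\[
W:=\frac{(f-i\partial_1f)\,e^{-i\arg G}}{b'}=\frac{|G|-a_+}{b'}-i\tau+O(\tau_0^2)+o(1),
\]
and
\[
\frac rb\,\partial_2f=\Re\big(e^{iy_1}\partial_z\Gamma(v_0,z)\big)+o(1).
\]
The quantity $(|G|-a_+)/b'$ converges to $Z$ times a positive function. So $\Re W$, $\partial_2f$ and $\Im W$ take strictly opposite signs on the two faces of the box in the variables $z$, $y_1$ and $\tau$ respectively. By the Poincar\'e--Miranda theorem they have a common zero, which is a singular zero of $f$. For fixed large $j$, the strict signs persist for $\theta$ near $\theta^j$. This is (H3).
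\end{proof}

\subsubsection*{End of the proof of Theorem \ref{main}}
Take $x=x_j$ with $j$ large. The directions at $x$ lie in an open half-circle, so $k_\beta\neq\pm k_\gamma$ for $\beta\neq\gamma$. Lemmas \ref{geometry}, \ref{abel} and \ref{singular} give (H1), (H2) and (H3) for every coset. By Theorem \ref{crit}, every $f_{x,\theta}$ has a stable nodal domain. Lemma \ref{count} concludes the proof for a single wave.

The case of two waves is simpler, and uses the three-cosine configuration of \cite{Ing16}. Near the bisector of the smaller angle between the lines $\R\omega_0$ and $\R\omega_1$, the unit vectors $e=\lambda_0\omega_0+\lambda_1\omega_1$ satisfy $1/2<|\lambda_i|<1$. The exit angle of a ray has derivative $\pm J'$ with respect to the impact parameter. By Sard's theorem, we may choose $e$ such that $\lambda_0$ is irrational and no ray of either family leaves in the direction $e$ with $J'=0$.

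At $x=re$ with $r$ large, we then have
\[
f_{x,\theta}=\cos u_0+\cos u_1+\Re G,\qquad u_i=\omega_i\cdot y+\theta_i .
\]
The waves in $G$ have distinct directions $e+O(1/r)$. As in (\ref{far}), their total amplitude is $O(r^{-1/2})$, and one of them has amplitude at least $cr^{-1/2}$. Averaging $|G|^2$ over the lattice $\{u_0,u_1\in2\pi\Z\}$ gives a lattice point where $|G|\ge cr^{-1/2}$. For bounded $y'$,
\[
G(y+y')=e^{ie\cdot y'}G(y)+O(r^{-3/2}).
\]
Since $\lambda_0$ is irrational, a bounded lattice translation leads to a lattice point $y_0$ where moreover $\arg G$ is as small as we wish.

Measure $u_0,u_1$ from $y_0$. On the boundary of $\{|u_0|,|u_1|\le\pi\}$ we have $\cos u_0+\cos u_1\le0$, with equality only at the four midpoints. Near these midpoints, $\Re G/|G(y_0)|$ is close to $\cos\pi\lambda_i<0$. So, for large $r$, $f_{x,\theta}$ is negative on this boundary and positive at $y_0$, for every $\theta$. Lemma \ref{count} applies. \qed

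\end{document}
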